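\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\vor}{vor}
\numberwithin{equation}{section}

\begin{document}
\title[Cluster crystals in three dimensions]{Cluster crystals as exact ground states of a mildly repulsive potential in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded pair potential $\exp(-|x|^p)$ in $\R^3$ for large $p$. We prove that, among periodic measures of given density, the interaction energy is minimized only by equal Dirac masses on a face-centered cubic lattice whose spacing does not depend on the density. For point particles we determine the ground states at every density above the site density of this lattice. Intervals on which the unique periodic ground state has $n$ particles on each site of a face-centered cubic lattice alternate with intervals on which the crystals with $n$ and $n+1$ particles per site coexist.
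\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V(r)=\exp(-r^p)$ with $p>2$. We study the energy per unit volume
\begin{equation}\label{energy}
\cE(\mu)=\frac1{2|\Gamma|}\int_{\R^3/\Gamma}\int_{\R^3}V(|x-y|)\,d\mu(y)\,d\mu(x)
\end{equation}
of a nonnegative, locally finite measure $\mu$ that is periodic under some lattice $\Gamma$ of covolume $|\Gamma|$. The lattice $\Gamma$ is not prescribed. The \emph{density} of $\mu$ is $\rho=\mu(\R^3/\Gamma)/|\Gamma|$. If $\mu$ is a sum of unit Dirac masses, which may coincide, we call it a \emph{particle configuration}. In that case $\cE-\rho/2$ is the usual energy per unit volume.

This potential is known in soft matter physics as the generalized exponential model. Since $V(r)\approx 1-r^p$ near the origin, it is \emph{mildly repulsive} in the sense of \cite{bclr,cfp}. Simulations and density functional theory predict that at high density the particles form a \emph{cluster crystal}: they pile up on the sites of a face-centered cubic (fcc) lattice, and compression raises the number of particles per site while the spacing stays nearly constant \cite{mgknl,lmgk}. By comparing lattice sums for $p=4$, Neuhaus and Likos \cite{nl} obtained a zero temperature phase diagram in which fcc crystals of increasing occupancy alternate with regions of coexistence; see also \cite{zcm}.

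The closest rigorous results are due to S\"ut\H{o}. He showed in \cite{s1} that high density limits of ground states minimize the energy over measures, and that they are not uniform when the Fourier transform of the potential takes negative values. He also treated the discontinuous limit $p=\infty$, where the particles pile up on a densest sphere packing. In \cite{s2} he found cluster crystals for a class of finite range potentials on the line. To our knowledge, the high density ground states of \eqref{energy} were not known for any finite $p>2$.

The problem is a case of the crystallization conjecture \cite{bl}. The known universal optimality theorems \cite{ckmrv,oai} concern dimensions $2$, $8$ and $24$ and completely monotone functions of the squared distance, which excludes $p>2$. In three dimensions, Flatley and Theil \cite{ft} proved fcc crystallization for potentials with a deep well and a three-body term, and there are results on minimization among lattices, such as \cite{qchl}.

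Here we confirm the predicted picture for large $p$. Let $\Lambda$ be the fcc lattice with minimal distance $1$, let $v_0=1/\sqrt2$ be its covolume, and put
\[
S(a)=\sum_{\xi\in\Lambda\setminus\{0\}}V(a|\xi|).
\]
By an \emph{fcc crystal with mass $m$ and spacing $a$} we mean the image of $m\sum_{\xi\in\Lambda}\delta_{a\xi}$ under a rigid motion.

\begin{thm}\label{main}
There is $p_0$ such that the following holds for $p\ge p_0$. The function $a^3(1+S(a))$ has a unique minimizer $a_*>0$, and every periodic measure of density $\rho>0$ satisfies
\[
\cE(\mu)\ge \tfrac12\,v_0a_*^3\,(1+S(a_*))\,\rho^2 .
\]
Equality holds if and only if $\mu$ is an fcc crystal with spacing $a_*$.
\end{thm}

Let $\rho_*=1/(v_0a_*^3)$, and let $\cE_0(\rho)$ be the infimum of $\cE$ over periodic particle configurations of density $\rho$. Theorem \ref{main} determines $\cE_0$ at the densities $n\rho_*$. At other densities the integrality of the masses matters, and crystals with mixed occupancies might be expected to win. They never do.

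\begin{thm}\label{sub}
Let $p\ge p_0$. There are numbers
\[
\rho_*=\rho_1^-<\rho_1^+<\rho_2^-<\rho_2^+<\cdots,\qquad \rho_n^-\le n\rho_*<\rho_n^+,
\]
with the following properties for every $n\ge1$.\\
(1) If $\rho\in[\rho_n^-,\rho_n^+]$, then $\cE_0(\rho)$ is attained by the fcc crystals of density $\rho$ with $n$ particles on each site, and by no other periodic particle configuration.\\
(2) On $[\rho_n^+,\rho_{n+1}^-]$ the function $\cE_0$ is affine. In the interior of this interval the infimum is not attained, and it is approached by thick slabs of the two crystals at the endpoints.
\end{thm}

\begin{remark}
The spacing in (1) is $a_*(1+O(1/n))$, and the proof gives $a_*^p=\log p+\log\log p+O(1)$. We use the theorem of Hales \cite{h05} on the Kepler conjecture, including its case of equality, through a compactness argument. For this reason $p_0$ is not explicit, and the case $p=4$ remains open.
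\end{remark}

Both theorems come from one inequality. Let $I=[\frac12,\frac32]$. For $0<h\le1$, let $\mathcal M_h$ consist of $h$ times the periodic particle configurations, and let $A_h=I\cap h\mathbb N$. Let $\mathcal M_0$ consist of all periodic measures, and let $A_0=I$. Put
\begin{equation}\label{P}
J(\mu)=2|\Gamma|\,(\cE(\mu)-\rho),\qquad
P=\max_{m\in A_h,\ a\ge1}\frac{2m-m^2-m^2S(a)}{v_0a^3}.
\end{equation}

\begin{prop}\label{key}
There is $p_0$ such that for all $p\ge p_0$, $h\in[0,1]$ and $\mu\in\mathcal M_h$,
\begin{equation}\label{ineq}
J(\mu)+P|\Gamma|\ge0 .
\end{equation}
Equality holds if and only if $\mu$ is an fcc crystal whose mass and spacing attain the maximum in \eqref{P}.
\end{prop}

The plan of the proof is taken from Kang, Kim, Lim and Seo \cite{kkls}, who treated power-law energies on the line with a large attractive exponent (see \cite{lm} for higher dimensions). In their argument, variations of a minimizer first confine its support to small clusters of nearly equal mass. A quadratic estimate then shows that spreading a cluster costs a multiple of its variance, which is more than the mild repulsion can return.

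In our setting there are infinitely many clusters, and their positions and masses have to be found as well. For the positions we localize Hales's inequality and then follow the strategy of Theil \cite{t,ft}, which expresses long distances through short ones and charges the errors to defects and strains. For the masses we use that the solid angles at a site add up to $4\pi$. The linearization of this identity is a discrete Laplacian, as in the work of Cooper and Rivin on ball packings \cite{cr}, and it makes every change of occupancy costly.

Section 2 contains the proof of Proposition \ref{key}, and the two theorems are deduced in Section 3. Section 4 lists some open questions.

\section{Proof of Proposition \ref{key}}

In this section $p$ is large. The letters $c,C$ denote positive constants and $o(1)$ tends to $0$ as $p\to\infty$, all uniformly in $h$, $\Gamma$ and the configuration. We write $A\asymp B$ if $cB\le A\le CB$. Passing to a sublattice multiplies \eqref{ineq} by the index, so we assume that no nonzero vector of $\Gamma$ is shorter than $200$. Sums over periodic families, and their cardinalities, are taken over one period. We put
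\[
d=p^{-2/p}=1-o(1),\qquad \kappa=pt,\quad\text{where $t>1$ solves }\exp t=pt .
\]
Thus $t=\log p+\log\log p+o(1)$.

We begin with the perfect crystals. Let
\[
F(m,a)=m^2-2m+m^2S(a)+Pv_0a^3 .
\]
On $A_h\times[1,\infty)$ this is nonnegative, and it vanishes exactly at the maximizers in \eqref{P}. The set $A_h$ has an element within $\frac13$ of $1$, and $S(t^{1/p})=o(1)$. Hence
\begin{equation}\label{Pv}
Pv_0=\max_{m\in A_h}(2m-m^2)+o(1)\in[\tfrac89-o(1),1].
\end{equation}

\begin{lem}\label{uniform}
For $m\in I$, the function $F(m,\cdot)$ has a unique minimizer $a(m)$ on $[1,\infty)$. With $b(m)=m^2V(a(m))$ we have
\[
a^p=t+O(1),\quad a'\asymp\kappa^{-1},\quad a''=O(\kappa^{-1}),\quad b\asymp\kappa^{-1},\quad (\log b)'=O(1/t).
\]
Let $G(m)=F(m,a(m))$. There are numbers $m_-$ and $m_+=m_-+h$ such that every $m\in A_h$ has an $\hat m\in\{m_-,m_+\}\cap A_h$ with
\begin{equation}\label{hat}
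(m-\hat m)^2\le 2G(m).
\end{equation}
\end{lem}

\begin{proof}
The potential $V$ is convex on $[1,\infty)$, and $F(m,\cdot)$ decreases at $a=1$. So $a(m)$ is the unique root of
\begin{equation}\label{stat}
-m^2S'(a)=3Pv_0a^2 .
\end{equation}
With $\tau=a^p$ this reads $4m^2p\,\tau^{1-3/p}\exp(-\tau)(1+\theta(\tau))=Pv_0$. Here $\theta$ collects the lattice vectors of length at least $\sqrt2$, and it is $O(2^{-p})$ on $\tau\ge1$ together with two derivatives. Taking logarithms and differentiating, we find
\[
\tau=t+O(1),\qquad \tau'=\tfrac2m(1+O(1/t)),\qquad \tau''=O(1).
\]
The claims about $a=\tau^{1/p}$ and $b=m^2\exp(-\tau)$ follow.

Next, $G'=2m-2+2mS(a)$ and $G''=2+O(1/\kappa)\ge1$. So $G$ has a unique minimizer $m^0=1+o(1)$ on $I$. If $h=0$, let $m_\pm=m^0$. Otherwise let $m_-\le m^0<m_+$ be consecutive multiples of $h$. Put $\hat m=m_+$ if $m\ge m_+$, and $\hat m=m_-$ otherwise. Then $\hat m$ lies between $m^0$ and $m$, so $G(m)\ge G(\hat m)+\frac12(m-\hat m)^2$, and $G(\hat m)\ge0$.
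\end{proof}

Let $k_s$ be the number of vectors of length $s$ in $\Lambda$, so that $k_1=12$ and $k_{\sqrt2}=6$. Define
\begin{gather*}
b_s(m)=m^2V(sa(m)),\qquad g_s(m)=-m^2sV'(sa(m)),\\
\beta=\sum_{s\ge\sqrt3}k_sb_s,\qquad \gamma=\frac16\sum_{s\ge\sqrt3}k_sg_s .
\end{gather*}
Then $b_1=b$ and $g_1\asymp1$. The definition of $G$ and \eqref{stat} become
\begin{equation}\label{split}
G=m^2-2m+Pv_0a^3+12b_1+6b_{\sqrt2}+\beta,\qquad \tfrac12Pv_0a^2=2g_1+g_{\sqrt2}+\gamma .
\end{equation}
Since $a^p\to\infty$, for $s\ge\sqrt2$ and $a$ in the range of $a(m)$ we have
\begin{equation}\label{tail}
\sum_{j=0}^2s^2|V^{(j)}(sa)|+\|b_s\|_{C^2(I)}+\|g_s\|_{C^1(I)}\le CV(s).
\end{equation}

Next we split a minimizer into clusters. Let $V_\Gamma(z)=\sum_{\zeta\in\Gamma}V(|z+\zeta|)$ and $D(z)=V_\Gamma(0)-V_\Gamma(z)$. The terms with $\zeta\neq0$ form an even function with a very small Hessian near the origin, so
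\begin{equation}\label{D}
D(z)=1-V(|z|)+O(2^{-p}|z|^2)\qquad\text{for }|z|\le100 .
\end{equation}
The variation below is related to those in \cite[Lemma 1]{kkls} and \cite{cfp}. For $h>0$ it is Zykov's symmetrization \cite{z}.

\begin{lem}\label{clusters}
The functional $J$ has a minimizer $\mu$ among the $\Gamma$-periodic measures in $\mathcal M_h$. The support of any minimizer is a union of clusters at mutual distances at least $d$. Each cluster has mass at most $2$, and any two of its points satisfy $|x-y|<1$ and $D(x-y)\le Cp^{-2}$.
\end{lem}

\begin{proof}
Divide the torus into $N$ sets of diameter at most $1$. A measure of mass $M$ per period has $J\ge M^2/(3N)-2M$, so a minimizer exists by weak compactness. Let $U=V_\Gamma*\mu$, with the convolution taken on the torus. Let $x,y,z\in\supp\mu$ be distinct modulo $\Gamma$, and write $D_{xy}=D(x-y)$. We claim that
\begin{equation}\label{tri}
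U(x)\le1.6,\qquad D_{xz}\le3(D_{xy}+D_{yz}).
\end{equation}

Suppose $h>0$. Removing a particle from $x$ gives $U(x)\le1+hV_\Gamma(0)/2$. Moving a particle from $y$ to $x$ gives $U(y)-U(x)\le hD_{xy}$, and likewise $U(y)-U(z)\le hD_{yz}$. Moving one particle from each of $x,z$ to $y$ gives
\[
2h\,(2U(y)-U(x)-U(z))+h^2(4D_{xy}+4D_{yz}-2D_{xz})\ge0 .
\]
Together these imply \eqref{tri}. If $h=0$, the first variation gives $U=1$ on $\supp\mu$. We take the second variation along $2\delta_y-\delta_x-\delta_z$, approximating each Dirac mass by a normalized restriction of $\mu$ to a small ball. This gives $D_{xz}\le2(D_{xy}+D_{yz})$.

Put two points of $\supp\mu$ in the same cluster if they are joined by a chain in $\supp\mu$ with steps of length at most $d$. Let $x_0,\dots,x_k$ be such a chain with the fewest steps. Each step has $D\le2p^{-2}$. By \eqref{tri}, $D(x_0-x_j)\le6^jp^{-2}$ for $j\le\min(k,70)$, and then $|x_0-x_j|<1$ by \eqref{D}. The points with even index are more than $d>0.9$ apart, and a unit ball holds at most $33$ such points. Hence $k<70$, which proves the last assertion. A cluster of mass $m$ has $U\ge m(1-Cp^{-2})$ at its points, so $m\le2$.
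\end{proof}

We now recall some geometry. A \emph{Barlow packing} is a close-packed stack of triangular layers with minimal distance $1$. Its unit distances are the edges of a face-to-face tiling by regular tetrahedra and octahedra, called \emph{cells}. Each site lies in $8$ tetrahedra and $6$ octahedra, and each edge lies in two of each. A site is \emph{cubic} or \emph{hexagonal} according as its twelve neighbors are arranged as in the fcc or the hexagonal close packing. Every direction is within $45^\circ$ of an edge at any given site.

Fix a small $\ep\in(0,\frac1{200})$. It is an absolute constant, determined by the proofs of Lemmas \ref{kepler} and \ref{short}. Let $X$ be a periodic set with distances at least $d$. A \emph{bond} is a pair of points of $X$ at distance at most $1.2$; we write $x\sim y$, and $\ell_e$ is the length of the bond $e$. A point $x\in X$ is \emph{regular} if $X\cap B_{10}(x)$ can be matched with a subset of a Barlow packing, containing all its sites in $B_9(x)$, so that no point moves by more than $\ep$. Near a regular point, $X$ inherits the cells and the types of the sites, and its cells tile $B_7(x)$.

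For a cell $K$ with $\#K$ vertices put $(\nu_K,\alpha_K)=(\frac16,\frac16)$ if $K$ is a tetrahedron and $(\frac23,\frac13)$ if $K$ is an octahedron. Then
\begin{equation}\label{count}
\sum_{K\ni x}\frac{\nu_K}{\#K}=1,\qquad \sum_{K\supset e}\alpha_K=1 .
\end{equation}
Both regular cells are infinitesimally rigid with independent edge lengths, so the edge lengths are smooth coordinates on nearby shapes. If the edges of $K$ are within $\eta$ of a number $A$ close to $1$, then symmetry and homogeneity give
\begin{align}
\vol K&=\nu_Kv_0A^3+\tfrac12\alpha_Kv_0A^2\sum_{e\subset K}(\ell_e-A)+O(\eta^2),\label{vol}\\
\sum_{\text{diagonals }yz}|y-z|&=3\sqrt2A+\tfrac{\sqrt2}4\sum_{e\subset K}(\ell_e-A)+O(\eta^2),\label{diag}
\end{align}
the second formula being for octahedra. Put $u_K=\vol K-\nu_Kv_0$ and $\eta_K=\max_{e\subset K}|\ell_e-1|\le2\ep$. Since $\ell_e\ge d$ and $\ep$ is small, \eqref{vol} gives
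\begin{equation}\label{uK}
u_K\ge c\,\eta_K-o(1).
\end{equation}

We shall use the following facts from the proof of the Kepler conjecture. Consider a saturated packing of balls of radius $1$. Ferguson and Hales \cite[\S\S1--3]{fh} divide space into certain tetrahedra $Q$ spanned by centers, called the $Q$-system, and regions $\Omega(x)$, one for each center $x$. They attach a score $\sigma(x)$ to each center. The construction is local and commutes with translations; see also \cite{l}. Let $\delta_{\rm oct}$ be the packing density in the regular octahedron of edge $2$, let $\sol$ denote solid angle, and put $w(x)=(16\pi/3-\sigma(x))/(4\delta_{\rm oct})$. Their definitions give
\begin{gather*}
w(x)=\vol\Omega(x)+\sum_{Q\ni x}w(x,Q),\qquad \sum_{x\in Q}w(x,Q)=\vol Q,\\
w(x,Q)=\frac{4\sol(Q,x)/3-\sigma(Q,x)}{4\delta_{\rm oct}},
\end{gather*}
with the following properties.
\begin{itemize}
\item[(a)] The $Q$-system contains all tetrahedra with edges at most $2.51$. Its other members are \emph{quarters}, which have five such edges and one edge between $2.51$ and $\sqrt8$. If an octahedron with edges at most $2.51$ can be cut along a diagonal into four quarters, then the four quarters along one such diagonal are in the system.
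\item[(b)] Let $\vor(Q,y)=4\sol(Q,y)/3-4\delta_{\rm oct}\vol Q_y$, where $Q_y$ is the part of $Q$ nearest to the vertex $y$. When the circumcenter leaves $Q$, this function is continued analytically in the edge lengths. For a nearly regular tetrahedron, $\sigma(Q,x)$ is the mean of the four numbers $\vor(Q,y)$. For a quarter in an octahedron it is a convex combination of them.
\item[(c)] $\Omega(x)$ is the part of the Voronoi cell of $x$ outside the $Q$-system, except near a face on the boundary of the $Q$-system whose plane separates its tetrahedron from the circumcenter of that tetrahedron.
\item[(d)] (Hales \cite[Theorems 1.6 and 1.7]{h05}.) The score is a continuous function on a compact space of marked finite clusters of centers, and $w\ge\sqrt{32}$ on this space. If equality holds, then exactly twelve centers lie within $2.51$ of the central one, and they form the kissing arrangement of the fcc or the hexagonal close packing.
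\end{itemize}

Applied directly to $X$, the bound in (d) loses a small amount at every point. The next lemma confines this loss to a neighborhood of the defects.

\begin{lem}\label{kepler}
There are $c_1,L>0$, depending only on $\ep$, such that for large $p$ every $X$ as above admits a periodic set $\cB\subset\R^3$ with the following properties. All points of $X$ farther than $L$ from $\cB$ are regular, and
\[
|\Gamma|-v_0|X|\ge c_1|\cB|+\sum_Ku_K,
\]
where $K$ runs over the cells whose vertices are all farther than $L$ from $\cB$.
\end{lem}

\begin{proof}
Enlarge $X$ to a maximal periodic set $X'$ with distances at least $d$. Apply the construction above to $(2/d)X'$ and scale back. We obtain a periodic function $w$ on $X'$ with $\sum w=|\Gamma|$ and $w\ge d^3v_0$.

There are $c_0\in(0,v_0)$ and $R_0\ge20$ such that, for large $p$, a point $x$ is regular in $X'$ whenever $w\le v_0+c_0$ on $X'\cap B_{R_0}(x)$. Otherwise we let $c_0\to0$ and $R_0,p\to\infty$, and pass to a local limit of counterexamples. By (d), every point of the limit has one of the two kissing arrangements. Such a packing is a Barlow packing \cite[\S1.3]{h12}, a contradiction.

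Let $\cB$ consist of $X'\setminus X$ and the points with $w>v_0+c_0$. Put $u=w-v_0+v_0\mathbf 1_{X'\setminus X}$. Then $\sum u=|\Gamma|-v_0|X|$. Moreover $u\ge-o(1)$ everywhere and $u\ge c_0-o(1)$ on $\cB$.

Consider the region farther than $R_0+5$ from $\cB$. By (a), the $Q$-system there consists of the tetrahedral cells and of some octahedral cells cut into four quarters. The exception in (c) does not occur, because the faces of the cells have the circumcenters on their inner side. Each remaining octahedron is therefore divided among its own vertices by the Voronoi rule. (In a Barlow packing, a point of an octahedron is within $1/\sqrt2$ of a vertex and at least $\sqrt{2/3}$ from all other sites.) So every cell $K$ distributes its volume among its vertices, say in shares $w(x,K)$, and $w(x)=\sum_{K\ni x}w(x,K)$. We claim that
\begin{equation}\label{share}
u(x,K):=w(x,K)-\frac{\nu_Kv_0}{\#K}\qquad\text{satisfies}\qquad |u(x,K)|\le C\eta_K+o(1).
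\end{equation}
For tetrahedra and Voronoi shares this holds because the shares are Lipschitz functions of the shape and are equal in a regular cell. For quarters, all four functions $\vor(Q,y)$ vanish on a quarter of the regular octahedron of edge $2$, by the definition of $\delta_{\rm oct}$ and symmetry. By (b), the share of $x$ is then proportional to its solid angle up to the stated error. This proves \eqref{share}.

Let $\theta>0$ be small and $L>R_0+12$. Put $\chi(x)=0$ if $\dist(x,\cB)\le R_0+10$, and $\chi(x)=\exp(-\theta(L-\dist(x,\cB))_+)$ otherwise. By \eqref{count},
\[
\sum_xu(x)=\sum_x(1-\chi(x))u(x)+\sum_K\sum_{x\in K}\chi(x)u(x,K).
\]
The first sum is at least $(c_0-o(1)L^3)|\cB|$. In the second there are three kinds of cells.
\begin{itemize}
\item A cell with all vertices farther than $L$ from $\cB$ contributes $u_K$.
\item At most $CR_0^3|\cB|$ cells have a vertex where $\chi=0$. Each contributes at least $-C\exp(-\theta(L-R_0-12))$.
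\item At most $CL^3|\cB|$ cells remain. On each of them $\chi=\chi_K(1+O(\theta))$ for some $\chi_K\in(0,1]$. By \eqref{share} the contribution is at least $\chi_K(u_K-C\theta\eta_K)-o(1)$. By \eqref{uK} this is at least $-o(1)$ if $\theta$ is a small absolute constant.
\end{itemize}
Choose $L$ so that the cells of the second kind contribute at least $-c_0|\cB|/4$ in total. The lemma follows with $c_1=c_0/2$.
\end{proof}

Now give the points of $X$ periodic masses $m_x\in(0,2]$, which are multiples of $h$ if $h>0$. We write $J(X)$ for the value of $J$ at $\sum m_x\delta_x$, and split it as $J(X)=J_1+J_2$, where
\begin{align*}
J_1&=\sum_x(m_x^2-2m_x)+\sum_{0<|x-y|<3/2}m_xm_yV(|x-y|),\\
J_2&=\sum_{|x-y|\ge3/2}m_xm_yV(|x-y|).
\end{align*}
The pairs in these sums are ordered. Let $Y$ be the set of $x\in X$ such that $\dist(x,\cB)>L+10$ and all masses in $B_{10}(x)$ lie in $I$. Let $Z=X\setminus Y$, and let $H$ be the set of hexagonal points of $Y$. Let $\mathcal K$ be the set of cells with a vertex in $Y$, and $E$ the set of their edges.

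For a bond $e=yz$ with masses in $I$, put
\[
a_y=a(m_y),\qquad a_e=\frac{a_y+a_z}2,\qquad m_e=\frac{m_y+m_z}2,\qquad r_e=\ell_e-a_e .
\]
With $\psi(r)=\min(\kappa r^2,|r|)$, we measure the distance from a perfect crystal by
\[
\Psi=\sum_{e\in E}\psi(r_e),\qquad W=\sum_{yz\in E}(m_y-m_z)^2,\qquad \cG=\sum_{x\in Y}G(m_x)\ge0 .
\]

\begin{lem}\label{short}
If $\ep$ is small, then
\[
J_1+P|\Gamma|\ge\cG-\sum_{x\in Y}\beta(m_x)+\sum_{e\in E}\gamma(m_e)r_e+c(|Z|+\Psi)-\frac{CW}{\kappa t}.
\]
\end{lem}

\begin{proof}
By \eqref{Pv}, $m_x^2-2m_x+Pv_0\ge-o(1)$ for all $x$, and this quantity is at least $\frac18$ if $m_x\notin I$. The number $|Z|$ is at most $C$ times the sum of $|\cB|$ and the number of masses outside $I$. At most $C|Z|$ of the cells in Lemma \ref{kepler} are not in $\mathcal K$. So that lemma and \eqref{uK} give
\begin{equation}\label{crude}
\sum_x(m_x^2-2m_x)+P|\Gamma|\ge\sum_{x\in Y}(m_x^2-2m_x+Pv_0)+P\sum_{K\in\mathcal K}u_K+c|Z| .
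\end{equation}

Fix $K\in\mathcal K$, and let $\Delta\le1$ be the largest difference of two of its masses. Until the last paragraph the constants do not depend on $\ep$. We shall use
\begin{equation}\label{young}
\Delta|r_e|\le\psi(r_e)+\Delta^2/\kappa,\qquad r_e^2\le(2\ep+o(1))\psi(r_e).
\end{equation}

Let $e=yz$ be an edge of $K$. Within $1/\kappa$ of $a_e$ we have $V''\asymp\kappa$, and $V$ is convex on $[1,\infty)$. Hence
\[
V(\ell_e)\ge V(a_e)+V'(a_e)r_e+c\,\psi(r_e)
\]
if $\ell_e\ge1$. This also holds for $d\le\ell_e<1$, where the left side exceeds $\frac13$ and the right side is $o(1)$. Next,
\[
m_ym_zV(a_e)=\sqrt{b(m_y)b(m_z)}\,\exp\Big(\frac{a_y^p+a_z^p}2-a_e^p\Big).
\]
By Lemma \ref{uniform} the exponent lies in $[0,C\Delta^2/t]$, and the values of $b$ on $K$ agree up to a factor $1+O(\Delta/t)$. The same is true of $a^{p-1}$. Since $-V'(a)=pa^{p-1}V(a)$, we obtain
\begin{gather*}
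m_ym_zV(a_e)\ge\frac{b(m_y)+b(m_z)}2-\frac{C\Delta^2}{\kappa t^2},\\
-m_ym_zV'(a_e)=g_1(m_e)+O(\Delta/t).
\end{gather*}
By \eqref{young}, therefore,
\begin{equation}\label{bond}
m_ym_zV(\ell_e)\ge\frac{b(m_y)+b(m_z)}2-g_1(m_e)r_e+c\,\psi(r_e)-\frac{C\Delta^2}{\kappa t}.
\end{equation}

Apply \eqref{vol} with $A$ the mean of $a_x$ over the vertices of $K$. All vertices have the same degree, so $\sum(\ell_e-A)=\sum r_e$. Also $A^3$ is the mean of $a_x^3$ up to $O(\Delta^2/\kappa^2)$, and $A^2=a(m_e)^2+O(\Delta/\kappa)$. We add \eqref{bond} with weight $2\alpha_K$ and use the second identity in \eqref{split}. If $\ep$ is small, \eqref{young} absorbs the errors, and we get
\begin{align}
Pu_K+2\alpha_K\sum_{e=yz\subset K}m_ym_zV(\ell_e)
&\ge\frac{\nu_K}{\#K}\sum_{x\in K}\big(Pv_0(a_x^3-1)+12b(m_x)\big)\label{cell}\\
&\quad+\sum_{e\subset K}\big(\alpha_K(g_{\sqrt2}+\gamma)(m_e)\,r_e+c\,\psi(r_e)\big)-\frac{C\Delta^2}{\kappa t}.\nonumber
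\end{align}

If $K$ is an octahedron, we bound $V$ on its diagonals by the tangent line at $\sqrt2A$. Expand about the mean mass of $K$; the terms linear in the masses cancel. By \eqref{diag} and \eqref{tail},
\begin{align}
2\sum_{\text{diagonals }yz}m_ym_zV(|y-z|)\ge{}&\sum_{x\in K}b_{\sqrt2}(m_x)-\frac12\sum_{e\subset K}g_{\sqrt2}(m_e)r_e\label{oct}\\
&-CV(\sqrt2)\Big(\Delta^2+\sum_{e\subset K}r_e^2\Big).\nonumber
\end{align}

Sum \eqref{cell} and \eqref{oct} over $\mathcal K$ and add \eqref{crude}. By \eqref{count}, no pair is used with more than its weight in $J_1$. By \eqref{split}, each $x\in Y$ receives $(G-\beta)(m_x)$, and the vertex terms at points of $Z$ are nonnegative. An edge with an endpoint in $Y$ has all four of its cells in $\mathcal K$, two of them octahedra, so its linear terms add up to $\gamma(m_e)r_e$. At most $C|Z|$ edges of $E$ remain, and their linear terms are $O(V(\sqrt2))=o(1)$. Finally, the sum of $\Delta^2$ over $\mathcal K$ is at most $CW$.
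\end{proof}

When $G$ vanishes at both $m_-$ and $m_+$, the sum $\cG$ does not control $W$. The control comes instead from the fact that cells of two different sizes cannot fit together without strain.

\begin{lem}\label{interface}
$W\le C(\kappa\Psi+\cG+|Z|)$.
\end{lem}

\begin{proof}
Suppose that $x$ and all its neighbors are in $Y$. Below, $e$ runs over the edges of the $14$ cells at $x$, and $\Delta_x$ is the largest difference of masses in these cells. Their solid angles at $x$ add up to $4\pi$, as they do for regular cells. We expand each solid angle about the regular cell of edge $a_x$, using
\[
\ell_{yz}-a_x=r_{yz}+\tfrac12(a_y-a_x)+\tfrac12(a_z-a_x).
\]

For a vertex $y$ of a regular cell, consider the derivative of the solid angle at $x$ when all edges at $y$ grow at unit rate. It is zero if $y$ is opposite to $x$ in an octahedron, since the other five vertices need not move. It is negative for $y=x$, since $x$ moves along its axis away from the other vertices. By scale invariance these derivatives add up to zero. So the neighbors of $x$ in the cell have a common positive derivative, which depends only on the kind of cell.

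Every bond at $x$ lies in two cells of each kind. It follows that
\[
\Big|\sum_{y\sim x}(a_y-a_x)\Big|\le C\sum_e|r_e|+C\Delta_x^2/\kappa^2 .
\]
Replace each mass $m$ on the left by $\hat m$. By \eqref{hat} this changes each $a_y$ by at most $C\sqrt{G(m_y)}/\kappa$. Since $\hat m$ takes at most two values, the differences $a(\hat m_y)-a(\hat m_x)$ all have the same sign, and no cancellation occurs. As $a'\asymp1/\kappa$, we conclude that
\[
\sum_{y\sim x}|m_y-m_x|\le C\Big(\sum_e\kappa|r_e|+\frac{\Delta_x^2}\kappa+\sqrt{G(m_x)}+\sum_{y\sim x}\sqrt{G(m_y)}\Big).
\]
The left side is at most $12$, so $\kappa|r_e|$ may be replaced by $\min(\kappa|r_e|,1)$, whose square is at most $\kappa\psi(r_e)$. Square and sum over $x$. At most $C|Z|$ bonds of $E$ are missed, and $\sum\Delta_x^4\le CW$. Thus $W\le C(\kappa\Psi+\cG+|Z|+W/\kappa^2)$, and the last term is absorbed.
\end{proof}

It remains to treat the long distances, which also select the cubic stacking.

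\begin{lem}\label{long}
With $\Theta=|Z|+|H|+\Psi+W$,
\[
J_2\ge\sum_{x\in Y}\beta(m_x)-\sum_{e\in E}\gamma(m_e)r_e+\tfrac12V(1.65)|H|-CV(\sqrt3)\,\Theta .
\]
If $X\ne\emptyset$ and $\Theta=0$, then $X$ is congruent to $a(m)\Lambda$ and all masses equal $m$, for some $m\in I$.
\end{lem}

\begin{proof}
Three pairs of neighbors of a hexagonal point have distance within $2\ep$ of $\sqrt{8/3}$, hence between $1.6$ and $1.65$. Each such pair has three common neighbors. These pairs therefore contribute at least $\frac12V(1.65)|H|$ to $J_2$. All other pairs used below have distance greater than $1.7$.

Fix a distance $s\ge\sqrt3$ of $\Lambda$ and put $R=s+2$. Let $\eta_x^2$ be the sum of $r_{yz}^2+(m_y-m_z)^2$ over the bonds $yz\in E$ in $B_{10R}(x)$. Call $x\in X$ \emph{perfect} if $X\cap B_{10R}(x)\subset Y\setminus H$ and $\eta_x\le c_2R^{-3}$, where $c_2$ is a small constant. Then
\begin{equation}\label{few}
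\sum_x\eta_x^2\le CR^3\Theta,\qquad \#\{x\text{ not perfect}\}\le CR^9\Theta .
\end{equation}

\emph{Charts.} Let $x$ be perfect. Every point of $X\cap B_{10R}(x)$ is joined to $x$ by at most $CR$ bonds in this ball. So the masses there are within $CR\eta_x$ of $m_x$, and the bond lengths are within $CR\eta_x$ of $a_x$. The cells at a point $y\in X\cap B_{9R}(x)$ are rigid and are glued along triangles. Their vertices are therefore within $CR\eta_x$ of the corresponding points of $y+a_xT_y\Lambda$, where the orthogonal map $T_y$ is a best fit, chosen independently of $s$.

Bonded points $y,z$ share a tetrahedron, whose edges generate the lattice. Hence $T_y$ and $T_z$ agree up to $CR\eta_x$ and an element of the point group $O_h$ of $\Lambda$. Following lattice paths of at most $CR$ steps, we find for each $\xi\in\Lambda\cap B_{8R}(0)$ a point $\Phi_x(\xi)\in X$ with
\begin{equation}\label{chart}
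\Phi_x(\xi)=x+T_x(a_x\xi+u(\xi)),\qquad u(0)=0,\qquad |u(\xi)|\le CR^3\eta_x\le\tfrac1{100}.
\end{equation}
The distances in $X$ exceed $0.9$, so this point is unique and does not depend on the path or on $s$. The covering radius of $\Lambda$ is $1/\sqrt2$, so the image of $\Phi_x$ contains $X\cap B_{7R}(x)$. If $y=\Phi_x(\zeta)$ is also perfect and $|\zeta|\le2R$, the same estimates and uniqueness give $g\in O_h$ with
\begin{equation}\label{compat}
\Phi_y(\xi)=\Phi_x(\zeta+g\xi)\qquad\text{for }|\xi|\le2R .
\end{equation}
If $\Theta=0$, then \eqref{chart} holds with $u=0$ for every $R$, which proves the last assertion of the lemma.

\emph{A linear identity.} For an edge $f=\zeta\zeta'$ of $\Lambda$ let $\partial_fu=(\zeta-\zeta')\cdot(u(\zeta)-u(\zeta'))$. There are $O_h$-invariant coefficients $c_f$, supported on the edges in $B_R(0)$, such that for every $u:\Lambda\to\R^3$
\begin{equation}\label{linear}
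\frac1{s^2}\sum_{|\xi|=s}\xi\cdot(u(\xi)-u(0))=\sum_fc_f\,\partial_fu,\qquad \sum_f|c_f|\le Ck_s,\qquad \sum_fc_f=k_s .
\end{equation}
To see this, cut each octahedron into eight tetrahedra at its center, give the center the mean value of $u$ over the six vertices, and extend $u$ piecewise affinely. By infinitesimal rigidity, the symmetric part of $\nabla u$ on each piece is a linear function of the numbers $\partial_fu$ of its cell. Now write $\xi\cdot(u(\xi)-u(0))=\int_0^1\xi\cdot\nabla u(\tau\xi)\xi\,d\tau$ and average the coefficients over $O_h$. The value of $\sum c_f$ follows by taking $u(\xi)=\xi$.

\emph{Summation.} Let $x$ be perfect. Up to errors $O(\max|u|^2)$, we have $|\Phi_x(\xi)-x|/s-a_x=\xi\cdot u(\xi)/s^2$ for $|\xi|=s$, and $\ell_{\Phi_xf}-a_x=\partial_fu$. Bound $V$ by its tangent line at $sa_x$, and use \eqref{tail} and \eqref{linear}. This gives
\begin{align}
\sum_{|\xi|=s}m_xm_{\Phi_x\xi}V(|\Phi_x\xi-x|)\ge{}&k_sb_s(m_x)-\sum_fc_f\,g_s(m_{\Phi_xf})\,r_{\Phi_xf}\label{shell}\\
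&+N_x-CR^CV(s)\eta_x^2,\nonumber
\end{align}
where
\[
N_x=m_xV(sa_x)\sum_{|\xi|=s}(m_{\Phi_x\xi}-m_x)-g_s(m_x)\sum_fc_f(a_{\Phi_xf}-a_x).
\]
We sum \eqref{shell} over the perfect points.

Each of the two parts of $N_x$ has the form $\sum_\zeta d_\zeta\,\phi(m_x)(\chi(m_y)-\chi(m_x))$ with $y=\Phi_x(\zeta)$. Here $d_\zeta$ is $O_h$-invariant, $\|\phi\|_{C^1}\le CV(s)$ and $\|\chi\|_{C^1}\le C$. If $y$ is perfect, \eqref{compat} shows that $N_y$ contains the term with $x$ and $y$ exchanged and with the same coefficient. The two terms add up to
\[
-d_\zeta(\phi(m_x)-\phi(m_y))(\chi(m_x)-\chi(m_y))=O(R^CV(s)\eta_x^2).
\]
If $y$ is not perfect, the term is $O(R^CV(s))$. By \eqref{few}, $\sum N_x=O(R^CV(s)\Theta)$.

The total coefficient of $-g_s(m_e)r_e$ is the sum of $c_f$ over the pairs $(x,f)$ with $\Phi_xf=e$. Suppose that all points within $2R$ of an endpoint of $e$ are perfect. By \eqref{compat}, this is the sum of $c_f$ over the translates of one edge of $\Lambda$. It equals $k_s/6$, since $O_h$ permutes the six edge directions transitively. By \eqref{few}, at most $CR^C\Theta$ bonds of $E$ remain, and their coefficients are $O(R^C)$.

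The points of $Y$ that are not perfect are also counted by \eqref{few}. Altogether, the pairs $(x,\Phi_x\xi)$ with $|\xi|=s$ contribute at least
\[
k_s\sum_{x\in Y}b_s(m_x)-\frac{k_s}6\sum_{e\in E}g_s(m_e)r_e-CR^CV(s)\Theta .
\]
Different values of $s$ use different ordered pairs, and $\sum_{s\ge\sqrt3}R^CV(s)\le CV(\sqrt3)$. Summing over $s$ completes the proof.
\end{proof}

We can now carry out the comparison of variances.

\begin{proof}[Proof of Proposition \ref{key}]
Add Lemmas \ref{short} and \ref{long}; the terms with $\beta$ and $\gamma$ cancel. We have $t\to\infty$, $\kappa V(\sqrt3)\to0$ and $V(\sqrt3)/V(1.65)\to0$. With Lemma \ref{interface} it follows that
\begin{equation}\label{points}
J(X)+P|\Gamma|\ge c\big(|Z|+\Psi+\cG+W/\kappa+V(1.65)|H|\big)\ge0 .
\end{equation}
If the left side vanishes, then $X\neq\emptyset$ and $\Theta=\cG=0$. By Lemma \ref{long}, $X$ is then an fcc crystal with mass $m$ and spacing $a(m)$, where $G(m)=0$.

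Call $x\in X$ \emph{good} if it has twelve bonds, with lengths within $2\ep$ of $1$, if every direction is within $46^\circ$ of one of them, and if $x$ and its neighbors have masses in $I$. Put $\varphi_x=\sum_{e\ni x}r_e^2$ if $x$ is good and $\varphi_x=1$ otherwise. The points of $Y$ are good, so \eqref{points} gives
\begin{equation}\label{phi}
\sum_x\varphi_x\le|Z|+2\Psi\le C(J(X)+P|\Gamma|).
\end{equation}

It suffices to consider a minimizer $\mu\neq0$ as in Lemma \ref{clusters}. Let $\mu_i$ be its restrictions to the clusters in one period, with masses $m_i$. Choose points $x_i,x_i'$ with law $\mu_i/m_i$, all independently. Let $X$ be the periodic set generated by the $x_i$, with masses $m_i$. Then
\begin{equation}\label{average}
J(\mu)=\mathbf E\,J(X)-\sum_im_i^2\,\mathbf E\,D(x_i'-x_i).
\end{equation}

Fix $i$. Let $X'$ be obtained from $X$ by replacing the orbit of $x_i$ with that of $x_i'$; it has the same law as $X$. Write $z=x_i'-x_i$, and let $\varphi,\varphi'$ be the values at $x_i$ in $X$ and at $x_i'$ in $X'$. We claim that
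\begin{equation}\label{var}
D(z)\le o(1)(\varphi+\varphi').
\end{equation}
If either point is not good, this follows from $D(z)\le Cp^{-2}$. Otherwise choose a bond $x_iy$ within $46^\circ$ of $z$, and let $\ell=|x_i-y|$ and $\ell'=|x_i'-y|$. Since $|z|<1$,
\[
\ell'^2\le\ell^2-2\ell|z|\cos46^\circ+|z|^2\le\ell^2-|z|/3 .
\]
So $x_i'y$ is a bond of $X'$, and $|z|\le7(\ell-\ell')\le28\ep<\frac12$. The two bonds have the same masses, whence $\ell-\ell'=r_{x_iy}-r_{x_i'y}$ and $|z|^2\le C(\varphi+\varphi')$. By \eqref{D}, $D(z)\le C2^{-p}|z|^2$, which proves \eqref{var}.

From \eqref{phi}, \eqref{average} and \eqref{var} we obtain
\[
J(\mu)+P|\Gamma|\ge(1-o(1))\,\mathbf E\big[J(X)+P|\Gamma|\big]\ge0 .
\]
Suppose equality holds. Then almost surely $X$ is an optimal fcc crystal and $\varphi=\varphi'=0$, so that $z=0$. Each $\mu_i$ is thus a Dirac mass, and $\mu$ is that crystal. The converse follows from the definition of $P$.
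\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sub}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h=0$. By Lemma \ref{uniform}, the maximum in \eqref{P} is attained at a single pair $(m_*,a_*)$, and $G'(m_*)=0$. Hence
\[
m_*=\frac1{1+S(a_*)}<1,\qquad \frac1P=v_0a_*^3(1+S(a_*)).
\]
Proposition \ref{key}, applied to $(P/\rho)\mu$, gives $\cE(\mu)\ge\rho^2/(2P)$ together with the case of equality. Taking for $\mu$ an fcc crystal of arbitrary spacing shows that $a_*$ is the unique minimizer of $a^3(1+S(a))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\lambda\ge\lambda_0:=1/m_*$ and $h=1/\lambda$. For a particle configuration $\mu$ of density $\rho$, Proposition \ref{key} applied to $h\mu$ says that
\begin{equation}\label{leg}
\lambda\rho-\cE(\mu)\le\Pi(\lambda):=\tfrac12\lambda^2P=\max_{n\ge1}\Pi_n(\lambda),
\end{equation}
where
\[
\Pi_n(\lambda)=\sup_{a\ge1}\frac{\lambda n-\frac12n^2(1+S(a))}{v_0a^3}.
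\]
Call $n$ \emph{optimal} at $\lambda$ if $\Pi_n(\lambda)=\Pi(\lambda)$. Equality holds in \eqref{leg} exactly for the fcc crystals with an optimal number $n$ of particles per site and spacing $a(n/\lambda)$. Let $\rho_n(\lambda)$ be the density of this crystal. The maximizing spacing is unique, so $\rho_n$ is continuous on the set where $n$ is optimal, and $\Pi_n'=\rho_n$ there.

By \eqref{hat}, either one integer or two consecutive integers are optimal at each $\lambda$. Suppose that $n$ and $n+1$ are both optimal. The function $m/a(m)^3$ is strictly increasing, since $a'=O(1/\kappa)$. Hence $\rho_n(\lambda)<\rho_{n+1}(\lambda)$. It follows that only $n$ is optimal just to the left of $\lambda$, and only $n+1$ just to the right.

At $\lambda=n/m_*$ we have $m_*\in A_h$. By Theorem \ref{main}, only $n$ is optimal there, and $\rho_n(\lambda)=n\rho_*$. So there are numbers $\lambda_n\in(n/m_*,(n+1)/m_*)$ such that $n$ is optimal exactly on $[\lambda_{n-1},\lambda_n]$. On this interval \eqref{stat} reads $-n^2S'(a)=6v_0\Pi(\lambda)a^2$. The function $\Pi$ is strictly increasing and $-S'(a)/a^2$ is decreasing on $[1,\infty)$, so $\rho_n$ is strictly increasing. Put $\rho_n^-=\rho_n(\lambda_{n-1})$ and $\rho_n^+=\rho_n(\lambda_n)$. These numbers are ordered as stated.

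If $\rho\in[\rho_n^-,\rho_n^+]$, choose $\lambda$ with $\rho_n(\lambda)=\rho$. Then \eqref{leg} and its case of equality give (1).

If $\rho\in(\rho_n^+,\rho_{n+1}^-)$, then \eqref{leg} at $\lambda_n$ gives $\cE(\mu)>\lambda_n\rho-\Pi(\lambda_n)$ for every periodic particle configuration of density $\rho$. Write $\rho=\theta\rho_n^++(1-\theta)\rho_{n+1}^-$, and take a large cube of side $\ell$ with $\rho\ell^3\in\mathbb N$. Fill a slab of thickness $\theta\ell$ with the first crystal and the rest with the second. Correct the number of particles by adding or removing $O(\ell^2)$ of them, boundedly many per unit cube, and repeat periodically. The resulting energy is $\lambda_n\rho-\Pi(\lambda_n)+O(1/\ell)$. This proves (2).
\end{proof}

\section{Further observation}

Some restriction on $p$ is necessary. For $0<p\le2$, the function $\exp(-|x|^p)$ has a strictly positive Fourier transform. Expanding \eqref{energy} in a Fourier series then shows that the only periodic minimizer of density $\rho$ is $\rho$ times Lebesgue measure. Our method says nothing about the range $2<p<p_0$, and we close with three questions.

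\smallskip
\noindent{\bf Q1.} Do Theorems \ref{main} and \ref{sub} hold for $p=4$, as the computations in \cite{nl} suggest?

\noindent{\bf Q2.} Is the minimizer of \eqref{energy} a sum of equal Dirac masses on a lattice for every $p>2$? If so, does the lattice change as $p$ decreases to $2$?

\noindent{\bf Q3.} Which of the transitions in Theorem \ref{sub} persist at a given small positive temperature?

\begin{thebibliography}{99}

\bibitem{bclr} \textsc{D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul}, \textit{Dimensionality of local minimizers of the interaction energy}, Arch. Ration. Mech. Anal. 209, 1055--1088 (2013)

\bibitem{bl} \textsc{X. Blanc, M. Lewin}, \textit{The crystallization conjecture: a review}, EMS Surv. Math. Sci. 2, 255--306 (2015)

\bibitem{cfp} \textsc{J. A. Carrillo, A. Figalli, F. S. Patacchini}, \textit{Geometry of minimizers for the interaction energy with mildly repulsive potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34, 1299--1308 (2017)

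\bibitem{ckmrv} \textsc{H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska}, \textit{Universal optimality of the $E_8$ and Leech lattices and interpolation formulas}, Ann. of Math. 196, 983--1082 (2022)

\bibitem{cr} \textsc{D. Cooper, I. Rivin}, \textit{Combinatorial scalar curvature and rigidity of ball packings}, Math. Res. Lett. 3, 51--60 (1996)

\bibitem{fh} \textsc{S. P. Ferguson, T. C. Hales}, \textit{A formulation of the Kepler conjecture}, arXiv:math/9811072 (whose section numbers we use); revised version in Discrete Comput. Geom. 36, 21--69 (2006)

\bibitem{ft} \textsc{L. Flatley, F. Theil}, \textit{Face-centered cubic crystallization of atomistic configurations}, Arch. Ration. Mech. Anal. 218, 363--416 (2015)

\bibitem{h05} \textsc{T. C. Hales}, \textit{A proof of the Kepler conjecture}, Ann. of Math. 162, 1065--1185 (2005); see also arXiv:math/9811078, \S1

\bibitem{h12} \textsc{T. C. Hales}, \textit{Dense Sphere Packings: A Blueprint for Formal Proofs}, Cambridge University Press (2012)

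\bibitem{kkls} \textsc{K. Kang, H. K. Kim, T. Lim, G. Seo}, \textit{Uniqueness and characterization of local minimizers for the interaction energy with mildly repulsive potentials}, Calc. Var. Partial Differential Equations 60, 15 (2021)

\bibitem{l} \textsc{J. C. Lagarias}, \textit{Bounds for local density of sphere packings and the Kepler conjecture}, Discrete Comput. Geom. 27, 165--193 (2002)

\bibitem{lmgk} \textsc{C. N. Likos, B. M. Mladek, D. Gottwald, G. Kahl}, \textit{Why do ultrasoft repulsive particles cluster and crystallize? Analytical results from density-functional theory}, J. Chem. Phys. 126, 224502 (2007)

\bibitem{lm} \textsc{T. Lim, R. J. McCann}, \textit{Isodiametry, variance, and regular simplices from particle interactions}, Arch. Ration. Mech. Anal. 241, 553--576 (2021)

\bibitem{mgknl} \textsc{B. M. Mladek, D. Gottwald, G. Kahl, M. Neumann, C. N. Likos}, \textit{Formation of polymorphic cluster phases for a class of models of purely repulsive soft spheres}, Phys. Rev. Lett. 96, 045701 (2006)

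\bibitem{nl} \textsc{T. Neuhaus, C. N. Likos}, \textit{Phonon dispersions of cluster crystals}, J. Phys.: Condens. Matter 23, 234112 (2011)

\bibitem{oai} \textsc{OpenAI}, \textit{Universal optimality of the triangular lattice}, preprint, github.com/openai/math (2026)

\bibitem{qchl} \textsc{Z. Qiu, X. Cheng, H. Hao, J. Liu}, \textit{Body-centred cubic and face-centred cubic lattices as minimizers of the three-dimensional Epstein zeta function}, arXiv:2612.01679 (2026)

\bibitem{s1} \textsc{A. S\"ut\H{o}}, \textit{Ground state at high density}, Comm. Math. Phys. 305, 657--710 (2011)

\bibitem{s2} \textsc{A. S\"ut\H{o}}, \textit{Superimposed particles in 1D ground states}, J. Phys. A 44, 035205 (2011)

\bibitem{t} \textsc{F. Theil}, \textit{A proof of crystallization in two dimensions}, Comm. Math. Phys. 262, 209--236 (2006)

\bibitem{zcm} \textsc{K. Zhang, P. Charbonneau, B. M. Mladek}, \textit{Reentrant and isostructural transitions in a cluster-crystal former}, Phys. Rev. Lett. 105, 245701 (2010)

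\bibitem{z} \textsc{A. A. Zykov}, \textit{On some properties of linear complexes}, Mat. Sbornik 24, 163--188 (1949)

\end{thebibliography}

\end{document}
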